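\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}[thm]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\omega^\omega}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\bmu}{\bar\mu}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Three-Space Problem for $\omega^\omega$-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group has an $\oo$-base if its identity has a neighborhood base $(U_f)_{f\in\oo}$ which decreases as $f$ increases. Gabriyelyan, K\k{a}kol and Leiderman asked whether a group $G$ has an $\oo$-base whenever a closed normal subgroup $H$ and the quotient $G/H$ do. We prove that a positive answer is not a theorem of ZFC and is equiconsistent with the existence of a weakly compact cardinal.

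After a Hechler iteration of weakly compact length, the answer is positive for all groups and all closed subgroups, normal or not. Conversely, unless $\bb$ is weakly compact in $L$, there is a locally convex counterexample whose quotient is normable. If $\dd=\omega_1$, there is a countable counterexample.

We also settle the three-space problem for $\K(M)$-bases, for every coanalytic separable metric space $M$. When $M$ is not Polish, the answer is negative in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a directed poset. A \emph{$P$-base} at a point of a space is a neighborhood base $(U_p)_{p\in P}$ at that point with $U_{p'}\subseteq U_p$ whenever $p\le p'$. In a topological group or a coset space the choice of the point does not matter, and we simply say that the space has a $P$-base. All groups are Hausdorff, so the groups with an $\omega$-base are the metrizable ones.

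The most studied case is $P=\oo$, ordered pointwise. Such bases appeared in the theory of locally convex spaces under the name $\mathfrak G$-bases \cite{FKLS06}. Their theory for groups was developed in \cite{GKL15} and \cite{LPT17}, and for general spaces in \cite{Banakh2019}; see \cite{GP26} for recent work on $P$-bases of groups. Like metrizability, having an $\oo$-base passes to subgroups, quotients, completions and countable products.

Metrizability is also a \emph{three-space property}: if a closed normal subgroup $H$ of $G$ and the quotient $G/H$ have it, then so does $G$ (see \cite{AT08}). Gabriyelyan, K\k{a}kol and Leiderman \cite{GKL15} asked whether having an $\oo$-base is a three-space property, and they proved the case where $H$ is metrizable. Feng \cite{Feng} gave a positive answer, for arbitrary posets, when $(G,H)$ is a `good pair'. This means that a local base of $H$ can be extended to neighborhoods in $G$ in a way that respects products and inverses. It holds, for example, if a continuous homomorphism retracts $G$ onto $H$. As far as we know, the general problem has remained open, even for metrizable quotients. We solve it here and determine its exact consistency strength.

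In Section~\ref{twisted} we turn coherent families of functions into twisted sums of locally convex spaces. If $\bb$ is not weakly compact in $L$, for instance if $\bb=\omega_1$, this gives a space $E$ with no $\oo$-base and a closed subspace $F$ such that $F$ has an $\oo$-base and $E/F$ is normable (Corollary~\ref{lower}). If $\dd=\omega_1$, it gives a countable counterexample. The formula for the seminorms has the form used by Kalton and Peck \cite{KP79}, and the coherent families are those of Todor\v{c}evi\'c \cite{Tod87} and of Marde\v{s}i\'c and Prasolov \cite{MP88}. Other groups built from walks on ordinals appear in \cite{KMT25}, and earlier work on three-space problems for locally convex spaces can be found in \cite{RD81}.

In Section~\ref{hechler} we prove a partition theorem for colorings with values in $\oo$. It holds after a finite support iteration of Hechler forcing of weakly compact length (Theorem~\ref{forcing}). Bergfalk and Lambie-Hanson \cite{BLH21} used this model to make higher derived limits vanish. Bannister, Bergfalk, Moore and Todor\v{c}evi\'c \cite{BBMT} showed that it satisfies certain partition hypotheses $\mathrm{PH}_n$ for countably many colors. The choice of model, and the idea of linking two indices through a third, come from these papers. Our application needs a single third index that controls all coordinates of a color at once, with a bound that is uniform on compact sets. We obtain it from a continuous selection on the Polish space of generic filters over a countable model (Proposition~\ref{select}).

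In Section~\ref{ext} we deduce that in this model a group has an $\oo$-base whenever some closed subgroup and its coset space do (Theorem~\ref{positive}). Hence the statement that having an $\oo$-base is a three-space property is equiconsistent with a weakly compact cardinal (Theorem~\ref{main}). We finish with the corresponding problem for $\K(M)$-bases.

\section{Preliminaries}

For $f,g\in\oo$, we write $f\vee g$ for the pointwise maximum, and $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. A natural number $m$ is identified with the constant function with value $m$. The cardinals $\bb$ and $\dd$ are the least sizes of an unbounded and of a cofinal subset of $(\oo,\le^*)$. The cardinal $\bb$ is regular and uncountable, and there is a $\le^*$-increasing unbounded sequence $(f_\alpha)_{\alpha<\bb}$. If $\bb=\dd$, the sequence can be chosen $\le^*$-cofinal, and it is then called a \emph{scale}.

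We write $P\ge_TQ$ if an order-preserving map takes $P$ onto a cofinal subset of $Q$. For the posets used below this is the Tukey order. If $P\ge_TQ$, then every group with a $Q$-base has a $P$-base. The map $q\mapsto(\min\{\alpha:f_\alpha\not\le^*q\},q(0))$ shows that $\oo\ge_T\bb\times\omega$.

For a separable metric space $M$, let $\K(M)$ be the poset of compact subsets of $M$ under inclusion. It is separable and metrizable in the Vietoris topology, and every convergent sequence in it has an upper bound. If $M$ is locally compact, then $\K(M)$ is Tukey equivalent to $1$ or $\omega$. If $M$ is Polish and not locally compact, then $\K(M)=_T\oo$ (see \cite{GM16}). Sending a compact subset of $\Q$ to its scattered height and the least $n$ such that it lies in $[-n,n]$ shows that $\K(\Q)\ge_T\omega_1\times\omega$.

Let $\kappa$ be regular and uncountable. A \emph{$\square(\kappa)$-sequence} is a sequence $(C_\alpha)_{\alpha<\kappa}$ such that:
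\begin{itemize}
\item[i)] $C_{\alpha+1}=\{\alpha\}$, and $C_\alpha$ is club in $\alpha$ for limit $\alpha$;
\item[ii)] $C_\delta=C_\alpha\cap\delta$ whenever $\delta<\alpha$ is a limit point of $C_\alpha$;
\item[iii)] no club $C\subseteq\kappa$ satisfies $C_\delta=C\cap\delta$ at all its limit points $\delta<\kappa$.
\end{itemize}
Any ladder system on $\omega_1$ gives a $\square(\omega_1)$-sequence. By a theorem of Todor\v{c}evi\'c \cite[(1.10)]{Tod87}, a $\square(\kappa)$-sequence exists whenever $\kappa$ is not weakly compact in $L$. Given such a sequence, define
\[
\rho_2(\beta,\beta)=0,\qquad \rho_2(\xi,\beta)=\rho_2(\xi,\min(C_\beta\setminus\xi))+1\quad(\xi<\beta).
\]
The next result is also due to Todor\v{c}evi\'c. We include the short proof.

\begin{prop}\label{rho}
For a $\square(\kappa)$-sequence the following hold.
\begin{itemize}
\item[i)] If $\alpha<\beta<\kappa$, then $\sup_{\xi\le\alpha}|\rho_2(\xi,\alpha)-\rho_2(\xi,\beta)|<\infty$.
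\item[ii)] If $A\subseteq\kappa$ is unbounded, then $\rho_2$ is unbounded on the pairs from $A$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\delta$ be a nonzero limit ordinal and $\delta\le\beta<\kappa$. Then there is $k\in\omega$ with
\begin{equation}\label{tail}
\rho_2(\xi,\beta)=\rho_2(\xi,\delta)+k\quad\text{for all sufficiently large }\xi<\delta.
\end{equation}
Indeed, $k=0$ works if $\delta=\beta$ or $\delta$ is a limit point of $C_\beta$. Otherwise $\min(C_\beta\setminus\xi)=\min(C_\beta\setminus\delta)$ for all large $\xi<\delta$, and induction on $\beta$ gives \eqref{tail} with $k\ge1$. By \eqref{tail}, the difference in i) is locally bounded on the compact space $\alpha+1$, hence bounded.

Suppose that $\rho_2\le m$ on the pairs from an unbounded set $A$. Let $A'$ be the club of limit points of $A$. Let $S_n$ consist of those $\delta\in A'$ with $\rho_2(\xi,\delta)\le n$ for all sufficiently large $\xi\in A\cap\delta$. Then $S_0=\emptyset$, and $S_m=A'$ by \eqref{tail}. Take the least $n$ for which $S_n$ is stationary. Fodor's lemma gives a stationary $S\subseteq S_n$ and $\lambda<\kappa$ such that $\rho_2(\xi,\delta)\le n$ whenever $\delta\in S$ and $\xi\in A\cap(\lambda,\delta)$.

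Choose a club $D\subseteq A'\setminus(\lambda+1)$ that misses $S_{n-1}$. If $\gamma\in D$ and $\gamma<\delta\in S$, then $\gamma$ is a limit point of $C_\delta$, since otherwise \eqref{tail} would put $\gamma$ in $S_{n-1}$. So the sets $C_\gamma$, $\gamma\in D$, end-extend one another. Their union contradicts iii) in the definition.
\end{proof}

\section{Twisted Sums}\label{twisted}

\begin{df}
A \emph{coherent family} over a directed poset $P$ consists of sets $Z_p$, increasing in $p\in P$, and functions $\sigma_p:Z_p\to\mathbb Z$ such that
\[
\dist(p,p')=\sup\{|\sigma_p(z)-\sigma_{p'}(z)|:z\in Z_p\cap Z_{p'}\}
\]
is finite for all $p,p'\in P$, where $\sup\emptyset=0$. The family is \emph{trivial} if $P$ is a countable union of sets $A$ such that $\dist$ is bounded on $A\times A$.
\end{df}

Recall from \cite{CO87} that a locally convex space is in the \emph{class $\mathfrak G$} if its dual is the union of an increasing family $(A_q)_{q\in\oo}$ such that every sequence in a single $A_q$ is equicontinuous.

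\begin{thm}\label{sum}
If there is a nontrivial coherent family over $P$, then there are a locally convex space $E$ and a closed linear subspace $F$ such that:
\begin{itemize}
\item[i)] $F$ has a $P\times\omega$-base and $E/F$ is normable;
\item[ii)] $E$ has no $\K(M)$-base for any separable metric space $M$, so in particular it has no $\oo$-base;
\item[iii)] $E$ is not in the class $\mathfrak G$.
\end{itemize}
\end{thm}

\begin{proof}
Put $Z=\bigcup_pZ_p$. Let $E$ be the space of pairs $(u,v)$ of finitely supported real functions on $Z$, with the seminorms
\[
\|(u,v)\|_p=\sum_{z\in Z}|v(z)|+\sum_{z\in Z_p}|u(z)-\sigma_p(z)v(z)|\qquad(p\in P).
\]
These separate points. If $p\le p'$, then $\|\cdot\|_p\le(1+\dist(p,p'))\|\cdot\|_{p'}$, so their balls form a base at $0$.

The subspace $F=\{(u,v):v=0\}$ is closed. On $F$ the seminorms are $\sum_{z\in Z_p}|u(z)|$. They increase with $p$, so $F$ has a $P\times\omega$-base. The map $(u,v)\mapsto v$ takes the open $\|\cdot\|_p$-ball of radius $\varepsilon$ onto the open $\ell_1$-ball of radius $\varepsilon$ in the finitely supported functions, since we may take $u=\sigma_pv$ on $Z_p$. Hence $E/F$ is normable.

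For $p\in P$ consider the continuous functional
\[
\varphi_p(u,v)=\sum_{z\in Z_p}\big(u(z)-\sigma_p(z)v(z)\big).
\]
We claim that $\dist$ is bounded on $A\times A$ whenever $\{\varphi_p:p\in A\}$ is equicontinuous. Choose $p^*$ and $C$ with $|\varphi_p|\le C\|\cdot\|_{p^*}$ for all $p\in A$. Let $p\in A$ and $z\in Z_p$, and let $1_z$ be the indicator function of $z$. Evaluation at $(1_z,0)$ shows that $z\in Z_{p^*}$. Evaluation at $(\sigma_{p^*}(z)1_z,1_z)$ then gives $|\sigma_{p^*}(z)-\sigma_p(z)|\le C$. So $\dist\le2C$ on $A\times A$.

Suppose that ii) or iii) fails. Then there is a map $h$ from $P$ to a separable metric space such that $\{\varphi_{p_n}:n\in\omega\}$ is equicontinuous whenever $(h(p_n))_n$ converges. Indeed, given a $\K(M)$-base $(U_K)$, choose $h(p)\in\K(M)$ with $|\varphi_p|\le1$ on $U_{h(p)}$. Given a family $(A_q)$ as in the definition of $\mathfrak G$, choose $h(p)\in\oo$ with $\varphi_p\in A_{h(p)}$. In both cases $h$ works because convergent sequences in its target have upper bounds.

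Fix a countable base of the target of $h$. Every $h(p)$ lies in a basic set $B$ such that $\dist$ is bounded on $h^{-1}(B)\times h^{-1}(B)$. Otherwise there are $p_n,p_n'$ with $h(p_n)\to h(p)$, $h(p'_n)\to h(p)$ and $\dist(p_n,p_n')>n$, which contradicts the claim. Thus the family is trivial, contrary to our assumption.
\end{proof}

Given a $\square(\kappa)$-sequence, put $Z_\beta=\beta+1$ and $\sigma_\beta(\xi)=\rho_2(\xi,\beta)$. This is a coherent family over $\kappa$ by Proposition~\ref{rho}\,i). Since $\dist(\alpha,\beta)\ge\rho_2(\alpha,\beta)$ for $\alpha<\beta$, it is nontrivial by Proposition~\ref{rho}\,ii). Taking $\kappa=\bb$ and using $\oo\ge_T\bb\times\omega$, we obtain the following.

\begin{cor}\label{lower}
Suppose that $\bb$ is not weakly compact in $L$, as is the case when $\bb=\omega_1$. Then there is a locally convex space $E$ with a closed linear subspace $F$ such that $F$ has an $\oo$-base, $E/F$ is normable, and $E$ has no $\oo$-base.
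\end{cor}

The case $\kappa=\omega_1$ needs no extra hypothesis.

\begin{ex}\label{zfc}
In ZFC there is a locally convex space $E$ with a closed linear subspace $F$ such that:
\begin{itemize}
\item[i)] $F$ has a $\K(\Q)$-base and is in the class $\mathfrak G$, and $E/F$ is normable;
\item[ii)] $E$ is not in the class $\mathfrak G$ and has no $\K(M)$-base for any separable metric space $M$;
\item[iii)] $E$ has character $\omega_1$, and its precompact subsets are metrizable.
\end{itemize}
\end{ex}

\begin{proof}
Apply Theorem~\ref{sum} to the family above with $\kappa=\omega_1$. Then ii) holds, $E/F$ is normable, and $F$ has a $\K(\Q)$-base since $\K(\Q)\ge_T\omega_1\times\omega$. The dual of $F$ consists of the bounded functions on $\omega_1$ with countable support. The sets $A_q$ of those bounded by $q(0)$ show that $F$ is in $\mathfrak G$.

The character of $E$ is at most $\omega_1$, and it is uncountable by ii). Let $K\subseteq E$ be precompact. For a precompact subset of $\ell_1$ and $\varepsilon>0$, there are only finitely many coordinates at which some member exceeds $\varepsilon$ in absolute value. So the second components of the members of $K$ are supported in one countable ordinal $\gamma_0$. Now apply the same fact to the continuous maps $(u,v)\mapsto(u-\sigma_\beta v)\res Z_\beta$. For each $\varepsilon>0$ and $\beta<\omega_1$, only finitely many $z\in[\gamma_0,\beta]$ satisfy $|u(z)|>\varepsilon$ for some $(u,v)\in K$. Hence all members of $K$ are supported in a single $Z_\gamma$. On the pairs supported in $Z_\gamma$, the seminorms $\|\cdot\|_\beta$ with $\beta\ge\gamma$ are all equivalent. So $K$ is metrizable.
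\end{proof}

Thus membership in $\mathfrak G$ is not a three-space property, and the good pair hypothesis in \cite{Feng} cannot be omitted. The example also answers \cite[Problem 6.5]{GKL15} negatively in ZFC. That problem asks whether a group of character at most $\dd$ whose precompact subsets are metrizable has an $\oo$-base. Feng \cite{Feng} gave a counterexample under $\omega_1<\bb$ and asked about the case $\omega_1=\bb$.

For $f\in\oo$ let $I_f=\{(n,m):m\le f(n)\}$. The statement $\lim^1\mathbf A\ne0$ of \cite{MP88} says that there are functions $\phi_f:I_f\to\mathbb Z$ such that any two differ at only finitely many points of their common domain, while no function on $\omega\times\omega$ agrees with every $\phi_f$ modulo a finite set. It holds if $\dd=\omega_1$ \cite{DSV89}.

\begin{ex}
If $\lim^1\mathbf A\neq0$, then there is a countable Abelian group $G$ with no $\oo$-base and a closed subgroup $H$ such that $H$ has an $\oo$-base and $G/H$ is metrizable.
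\end{ex}

\begin{proof}
The functions $\sigma_f(n,m)=n\,\phi_f(n,m)$ on $I_f$ form a coherent family over $\oo$. Suppose it is trivial. Since $\le^*$ is $\sigma$-directed, there are a $\le^*$-cofinal set $A$ and $k\in\omega$ with $\dist\le k$ on $A\times A$. The functions $\phi_f$, $f\in A$, then agree wherever $n>k$. Their union on this region, extended by zero, agrees with every $\phi_g$ modulo a finite set. This is a contradiction, so the family is nontrivial.

Take $E$ and $F$ from the proof of Theorem~\ref{sum}. Let $G$ be the countable dense subgroup of rational-valued pairs, and let $H=G\cap F$. Then $H$ has an $\oo$-base because $\oo\ge_T\oo\times\omega$. As the $\sigma_f$ are integer-valued, the computation of the quotient is unchanged, so $G/H$ is metrizable. The closures of the members of an $\oo$-base of $G$ would form an $\oo$-base of $E$, so $G$ has none.
\end{proof}

\section{Hechler Reals}\label{hechler}

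\begin{df}
A regular uncountable cardinal $\kappa$ has \emph{Property (BL)}, for bounded linking, if for every $c:[\kappa]^2\to\oo$ there are an unbounded $X\subseteq\kappa$ and a map $h:X\to\oo$ such that:
\begin{description}
\item[(BL)] for all $\beta\in X$ and $q\in\oo$ there is $r\in\oo$ such that, for every $\alpha\in X\cap\beta$ with $h(\alpha)\le q$, some $\gamma\in(\beta,\kappa)$ satisfies $c(\alpha,\gamma)\le r$ and $c(\beta,\gamma)\le r$.
\end{description}
\end{df}

A \emph{Hechler condition} is a pair $(s,f)\in\omega^{<\omega}\times\oo$, and $s$ is its \emph{stem}. A condition $(t,g)$ extends $(s,f)$ if $t\supseteq s$, $g\ge f$, and $t(i)\ge f(i)$ for $|s|\le i<|t|$. A real $d$ \emph{obeys} $(s,f)$ if $s\subseteq d$ and $d(i)\ge f(i)$ for all $i\ge|s|$. A real is Hechler generic over a model exactly when it obeys a member of each maximal antichain in that model.

Let $\PP_\lambda$ be the finite support iteration of Hechler forcing of length $\lambda$. We use the standard dense set of conditions with decided stems. So $p\in\PP_\lambda$ is a function on a finite subset of $\lambda$ with $p(\xi)=(s^p_\xi,\dot f^p_\xi)$, where $s^p_\xi\in\omega^{<\omega}$ and $\dot f^p_\xi$ is a nice $\PP_\xi$-name for an element of $\oo$. A condition $p'$ extends $p$ if $\dom p'\supseteq\dom p$ and, for each $\xi\in\dom p$, the restriction $p'\res\xi$ forces that $p'(\xi)$ extends $p(\xi)$.

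This forcing is ccc. A generic filter is determined by its generic sequence $(d_\xi)_{\xi<\lambda}$: it consists of those $p$ such that $d_\xi$ obeys the interpretation of $p(\xi)$ for each $\xi\in\dom p$. By taking pointwise maxima of names we get the following fact.
\begin{description}
\item[(C)] Suppose $p_0\in\PP_\eta$ extends both $p\res\eta$ and $p'\res\eta$, and $p,p'$ have the same stem at each common coordinate $\ge\eta$. Then $p$ and $p'$ have a common extension whose restriction to $\eta$ is $p_0$.
\end{description}

For the next two propositions, fix a countable transitive model $N$ of ZFC without the power set axiom, and ordinals $\bk\le\bmu$ in $N$. We assume that the iteration $\PP^N_{\bmu}$, as computed in $N$, is an element of $N$. Let $Y$ be the set of $N$-generic filters on $\PP^N_{\bk}$. It is a nonempty $G_\delta$ subset of the power set of the countable set $\PP^N_{\bk}$, so it is a Polish space.

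The first proposition is a form of the absoluteness of iterated Souslin ccc forcing, due to Judah and Shelah \cite{JS88}. We prove the version we need.

\begin{prop}\label{sub}
Let $y\in Y$, and let $\iota$ be a strictly increasing map from $[\bk,\bmu)$ into an ordinal $\nu$. Let $(d_\xi)_{\xi<\nu}$ be $\PP_\nu$-generic over the universe. Define $(a_\xi)_{\xi<\bmu}$ to be the generic sequence of $y$ below $\bk$, and put $a_\xi=d_{\iota(\xi)}$ for $\xi\ge\bk$. Then:
\begin{itemize}
\item[i)] $(a_\xi)_{\xi<\bmu}$ is the generic sequence of an $N$-generic filter $\F$ on $\PP^N_{\bmu}$;
\item[ii)] for each $p\in\PP^N_{\bmu}$ with $p\res\bk\in y$, there is $p^\iota\in\PP_\nu$ which has domain $\iota[\dom p\setminus\bk]$, has stem $s^p_\xi$ at $\iota(\xi)$, and forces $p\in\F$.
\end{itemize}
\end{prop}

\begin{proof}
We show by induction on $\lambda\in[\bk,\bmu]$ that $(a_\xi)_{\xi<\lambda}$ is forced to determine an $N$-generic filter $\F_\lambda$ on $\PP^N_\lambda$. For $\lambda=\bk$ this filter is $y$.

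Suppose this is known at all stages below $\lambda$. For $\xi\in[\bk,\lambda)$, the filter $\F_\xi$ belongs to the extension by $\PP_{\iota(\xi)}$. So for $p\in\PP^N_\lambda$ we can define $p^\iota$ by placing at $\iota(\xi)$, for each $\xi\in\dom p\setminus\bk$, the stem $s^p_\xi$ and a $\PP_{\iota(\xi)}$-name for the interpretation of $\dot f^p_\xi$ by $\F_\xi$. This condition forces that $a_\xi$ obeys the interpretation of $p(\xi)$ for all these $\xi$. Thus ii) will follow from i).

Let $\lambda=\xi+1$. A maximal antichain of Hechler conditions in $N[\F_\xi]$ is countable there, and its maximality is a $\Pi^1_1$ statement. So it remains maximal in the extension by $\PP_{\iota(\xi)}$, and $a_\xi=d_{\iota(\xi)}$ obeys one of its members. Hence $a_\xi$ is Hechler generic over $N[\F_\xi]$, as required.

Let $\lambda>\bk$ be a limit. Then $\F_\lambda=\bigcup_{\xi\in[\bk,\lambda)}\F_\xi$ is a filter. Let $D\in N$ be dense in $\PP^N_\lambda$, and let $u\in\PP_\nu$. Put $\nu'=\sup\{\iota(\xi):\bk\le\xi<\lambda\}$, and choose $\xi\in[\bk,\lambda)$ with $\dom u\cap\nu'\subseteq\iota(\xi)$. The set $\{p\res\xi:p\in D\}$ is in $N$ and is dense in $\PP^N_\xi$. So there are $p\in D$ and an extension $u'\in\PP_{\iota(\xi)}$ of $u\res\iota(\xi)$ forcing $p\res\xi\in\F_\xi$. The condition
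\[
u'\ \cup\ p^\iota\res[\iota(\xi),\nu')\ \cup\ u\res[\nu',\nu)
\]
extends $u$ and forces $p\in\F_\lambda$. So $\F_\lambda$ is forced to meet $D$.
\end{proof}

Now fix any set $R\subseteq[\bk,\bmu)$. Call $p,p'\in\PP^N_{\bmu}$ \emph{matched} if $s^p_\xi=s^{p'}_\xi$ for all $\xi\in R\cap\dom p\cap\dom p'$. For $y,y'\in Y$, let $\Pi(y,y')$ be the set of matched pairs $(p,p')$ with $p\res\bk\in y$ and $p'\res\bk\in y'$. In the next proposition, forcing by members of $\PP^N_{\bmu}$ is computed in $N$.

\begin{prop}\label{select}
Let $\dot x\in N$ be a $\PP^N_{\bmu}$-name for an element of $\oo$, and let $y'\in Y$. There are continuous maps $\phi,\phi':Y\to\oo$ with the following property. For all $y\in Y$ and $n\in\omega$ there is $(p,p')\in\Pi(y,y')$ such that
\[
p\Vdash\dot x\res n=\phi(y)\res n\qquad\text{and}\qquad p'\Vdash\dot x\res n=\phi'(y)\res n.
\]
\end{prop}

\begin{proof}
We first show that, for all $y\in Y$ and $n\in\omega$, every $(p,p')\in\Pi(y,y')$ extends coordinatewise to a pair in $\Pi(y,y')$ both of whose members decide $\dot x\res n$.

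For $\xi\in[\bk,\bmu)$ put $\iota(\xi)=2\cdot\xi$. Put $\iota'(\xi)=2\cdot\xi$ if $\xi\in R$, and $\iota'(\xi)=2\cdot\xi+1$ otherwise. Both maps are strictly increasing into $\nu=2\cdot\bmu$, and $\iota(\xi)=\iota'(\xi')$ exactly when $\xi=\xi'\in R$. Apply Proposition~\ref{sub} to $(y,\iota)$ and to $(y',\iota')$. The conditions $p^\iota$ and $(p')^{\iota'}$ have the same stems at common coordinates, so they are compatible by (C). Force below both. We obtain $N$-generic filters $\F\supseteq y$ and $\F'\supseteq y'$ on $\PP^N_{\bmu}$, containing $p$ and $p'$ respectively, whose generic sequences $(a_\xi)$ and $(a'_\xi)$ agree on $R$. Write $\F_\lambda$ and $\F'_\lambda$ for their restrictions to $\PP^N_\lambda$.

We claim that, for $\lambda\in[\bk,\bmu]$, every pair $(u,u')\in\F_\lambda\times\F'_\lambda$ extends to a matched pair in $\F_\lambda\times\F'_\lambda$. We use induction on $\lambda$. The case $\lambda=\bk$ is trivial, and limit cases follow from the finiteness of supports. Let $\lambda=\xi+1$.

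If $\xi\notin R\cap\dom u\cap\dom u'$, apply the inductive hypothesis to $(u\res\xi,u'\res\xi)$ and leave coordinate $\xi$ unchanged. Otherwise, the two stems at $\xi$ are initial segments of $a_\xi=a'_\xi$. Let $t$ be the longer one. Since $a_\xi$ obeys the interpretation of $u(\xi)$, some $w\in\F_\xi$ extending $u\res\xi$ forces that $(t,\dot f^u_\xi)$ extends $u(\xi)$. Choose $w'\in\F'_\xi$ in the same way for $u'$. Apply the inductive hypothesis to $(w,w')$, and then place $(t,\dot f^u_\xi)$ and $(t,\dot f^{u'}_\xi)$ at coordinate $\xi$. This proves the claim.

By genericity, $p$ and $p'$ have extensions in $\F$ and $\F'$ that decide $\dot x\res n$. The claim extends these to a matched pair in $\F\times\F'$, which is the pair we wanted. It belongs to $N$, and the requirements on it are absolute, so it exists without passing to a forcing extension.

Now enumerate $\PP^N_{\bmu}\times\PP^N_{\bmu}$ in order type $\omega$. Given $y\in Y$, let $(p_0,p'_0)$ be the pair of empty conditions. Let $(p_{n+1},p'_{n+1})$ be the first pair in $\Pi(y,y')$ that extends $(p_n,p_n')$ and whose members both decide $\dot x\res(n+1)$. It exists by the first part of the proof. Let $\phi(y)$ and $\phi'(y)$ be the reals decided by $(p_n)_n$ and $(p_n')_n$.

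For a fixed pair $(p,p')$, the set of $y$ with $(p,p')\in\Pi(y,y')$ is clopen. Once $(p_n,p'_n)$ is fixed, the choice of the next pair involves only finitely many such tests. By induction, each $(p_n,p_n')$ is a locally constant function of $y$. So $\phi$ and $\phi'$ are continuous.
\end{proof}

We use the following standard property of a weakly compact cardinal $\kappa$ (see \cite[Section 16]{Cum10}). Let $M_0$ be a transitive model of size $\kappa$ that contains $\kappa$ and is closed under sequences of length less than $\kappa$. Then there is an elementary embedding $j:M_0\to M_1$ with critical point $\kappa$, where $M_1$ is transitive and has the same closure.

\begin{thm}\label{forcing}
If $\kappa$ is weakly compact, then $\PP_\kappa$ forces that $\bb=\dd=\kappa$ and that $\kappa$ has Property (BL).
\end{thm}

\begin{proof}
The generic reals form a scale of length $\kappa$, so $\bb=\dd=\kappa$ is forced. Let $\dot c\in H(\kappa^+)$ be a name for a map from $[\kappa]^2$ to $\oo$. Take $j:M_0\to M_1$ as above, with $M_0\prec H(\kappa^+)$ and $\PP_\kappa,\dot c\in M_0$. Put $\mu=j(\kappa)$. Since the iteration is ccc and $M_1$ is closed under countable sequences, $j(\PP_\kappa)=\PP_\mu$. Also $j$ fixes each member of $\PP_\kappa$. For $\alpha<\kappa$, let $\dot x_\alpha$ be a $\PP_\mu$-name for $j(\dot c)(\alpha,\kappa)$. Let $\Gamma$ be $\PP_\kappa$-generic over $V$, and let $c$ be the interpretation of $\dot c$.

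\smallskip
\emph{Step 1: reflection.} Let $\alpha<\beta<\kappa$ and $s,s'\in\omega^{<\omega}$. Suppose that some $p\in\PP_\mu$ with $p\res\kappa\in\Gamma$ forces $s\subseteq\dot x_\alpha$ and $s'\subseteq\dot x_\beta$. Then there is $\gamma\in(\beta,\kappa)$ with $s\subseteq c(\alpha,\gamma)$ and $s'\subseteq c(\beta,\gamma)$.

To see this, extend $\Gamma$ to a $\PP_\mu$-generic filter $\Gamma'$ containing $p$. Then $j$ lifts to an elementary embedding from $M_0[\Gamma]$ to $M_1[\Gamma']$. In the latter model, $\gamma=\kappa$ witnesses the corresponding statement about $j(c)$. Now use elementarity.

\smallskip
\emph{Step 2: the set $X$ and the map $h$.} Work in $V$, and take a large regular $\theta$. For $\alpha<\kappa$ choose a countable $N_\alpha\prec H(\theta)$ containing $\kappa$, $\mu$, $\PP_\mu$ and $\dot x_\alpha$. Let $\tau_\alpha$ be the inverse of its transitive collapse. Since $\kappa$ is inaccessible, there is an unbounded $X\subseteq\kappa$ such that the sets $N_\alpha\cap[\kappa,\mu)$, $\alpha\in X$, form a $\Delta$-system with some root $S$. Shrinking $X$, we may assume that the following do not depend on $\alpha\in X$:
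\begin{itemize}
\item[i)] the transitive collapse $N$ of $N_\alpha$;
\item[ii)] the preimages $\bk,\bmu,\dot x$ of $\kappa,\mu,\dot x_\alpha$ under $\tau_\alpha$;
\item[iii)] the map $\tau_\alpha^{-1}\res S$.
\end{itemize}
Put $R=\tau_\alpha^{-1}[S]$. For distinct $\alpha,\beta\in X$ and $\xi,\xi'\in[\bk,\bmu)$ we then have
\begin{equation}\label{root}
\tau_\alpha(\xi)=\tau_\beta(\xi')\quad\Longrightarrow\quad\xi=\xi'\in R.
\end{equation}

From now on work in $V[\Gamma]$, and form $Y$ and $\Pi$ there from $N$, $\bk$, $\bmu$ and $R$. For $\alpha\in X$ put
\[
y_\alpha=\{p\in\PP^N_{\bk}:\tau_\alpha(p)\in\Gamma\}.
\]
Every maximal antichain of $\PP_\kappa$ that belongs to $N_\alpha$ is countable, hence a subset of $N_\alpha$. So $y_\alpha\in Y$. As $Y$ is Polish, there is a continuous surjection $\psi:\oo\to Y$. Choose $h(\alpha)\in\oo$ with $\psi(h(\alpha))=y_\alpha$.

\smallskip
\emph{Step 3: a bound on initial segments.} Fix $\beta\in X$ and $q\in\oo$, and let $A=\{\alpha\in X\cap\beta:h(\alpha)\le q\}$. Take $\phi$ and $\phi'$ from Proposition~\ref{select} with $y'=y_\beta$. The set $K=\psi[\{f:f\le q\}]$ is compact, so some $r^*\in\oo$ bounds both $\phi$ and $\phi'$ on $K$.

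Let $\alpha\in A$ and $n\in\omega$. Then $y_\alpha\in K$. Take $(p,p')\in\Pi(y_\alpha,y_\beta)$ as in Proposition~\ref{select}. By elementarity,
\[
\tau_\alpha(p)\Vdash\dot x_\alpha\res n=\phi(y_\alpha)\res n\qquad\text{and}\qquad\tau_\beta(p')\Vdash\dot x_\beta\res n=\phi'(y_\alpha)\res n.
\]
The restrictions of $\tau_\alpha(p)$ and $\tau_\beta(p')$ to $\kappa$ are in $\Gamma$. Since $p$ and $p'$ are matched, \eqref{root} shows that these two conditions have the same stem at each common coordinate $\ge\kappa$. By (C), they have a common extension whose restriction to $\kappa$ is in $\Gamma$. So Step 1 gives $\gamma(\alpha,n)\in(\beta,\kappa)$ such that the function
\[
g_{\alpha,n}=c(\alpha,\gamma(\alpha,n))\vee c(\beta,\gamma(\alpha,n))
\]
satisfies $g_{\alpha,n}(i)\le r^*(i)$ for all $i<n$.

\smallskip
\emph{Step 4: a bound everywhere.} For $\alpha\in A$, the pointwise supremum $g_\alpha=\sup_ng_{\alpha,n}$ is in $\oo$, because at coordinate $i$ all terms with $n>i$ are at most $r^*(i)$. Since $|A|<\kappa=\bb$, there is $r\ge r^*$ with $g_\alpha\le^*r$ for all $\alpha\in A$. Given $\alpha\in A$, choose $n$ such that $g_\alpha(i)\le r(i)$ for all $i\ge n$. Then $g_{\alpha,n}\le r$ at every coordinate. So $\gamma=\gamma(\alpha,n)$ is as required in (BL).
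\end{proof}

\section{Extensions of Topological Groups}\label{ext}

We first transfer Property (BL) from the cardinal $\bb$ to the poset $\oo$.

\begin{prop}\label{transfer}
Suppose that $\bb=\dd$ and that this cardinal has Property (BL). For every $c:\oo\times\oo\to\oo$ there is an increasing family $(T_q)_{q\in\oo}$ of subsets of $\oo$ such that:
\begin{itemize}
\item[i)] $\bigcup_qT_q$ is cofinal in $(\oo,\le)$;
\item[ii)] for each $q$ there are $b,r\in\oo$ such that, for every $f\in T_q$, we have $f\le b$ and some $g\ge b$ satisfies $c(f,g)\le r$ and $c(b,g)\le r$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a scale $(f_\alpha)_{\alpha<\bb}$. For $\alpha<\gamma$ let $\ell(\alpha,\gamma)$ be the least $m$ with $f_\alpha\le f_\gamma\vee m$, and put
\[
\tilde c(\alpha,\gamma)=\big(\ell(\alpha,\gamma),\ (c(f_\alpha\vee m,f_\gamma\vee k))_{m,k\in\omega}\big).
\]
The values of $\tilde c$ lie in $\omega\times(\oo)^{\omega\times\omega}$, which is order isomorphic to $\oo$. Take $X$ and $h$ from Property (BL) for $\tilde c$, and define
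\[
T_q=\{f_\alpha\vee m:\alpha\in X,\ h(\alpha)\le q,\ f_\alpha\le q,\ m\le q(0)\}.
\]
The family is increasing, and i) holds because $X$ is unbounded.

Fix $q$. Choose $\beta\in X$ with $q+1\le^*f_\beta$, so that $f_\alpha\le q$ implies $\alpha<\beta$. Choose $m_0\ge q(0)$ such that $b=f_\beta\vee m_0$ satisfies $q\le b$. Then $b$ bounds $T_q$. Let $(\ell,(r_{m,k})_{m,k})$ be the bound given by (BL) for $\beta$ and $q$. Put $k=\max(\ell,m_0)$ and $r=\bigvee_{m\le m_0}r_{m,k}$.

Let $f=f_\alpha\vee m$ be as in the definition of $T_q$. Take $\gamma$ for $\alpha$ as in (BL), and put $g=f_\gamma\vee k$. Since $\ell(\beta,\gamma)\le\ell$, we have $g\ge b$. Moreover $c(f,g)\le r_{m,k}\le r$ and $c(b,g)\le r_{m_0,k}\le r$.
\end{proof}

\begin{thm}\label{positive}
Suppose that $\bb=\dd$ and that this cardinal has Property (BL). Let $H$ be a closed subgroup of a topological group $G$. If $H$ and the left coset space $G/H$ have $\oo$-bases, then $G$ has an $\oo$-base.
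\end{thm}

\begin{proof}
Let $e$ be the identity, and let $\pi:G\to G/H$ be the quotient map, which is open. Fix $\oo$-bases $(V_f)$ at $e$ in $H$ and $(O_q)$ at $\pi(e)$ in $G/H$. For each $f$ choose an open neighborhood $W_f$ of $e$ in $G$ with $W_f^{-1}W_f\cap H\subseteq V_f$. We do not require the $W_f$ to be monotone in $f$. They satisfy
\begin{equation}\label{fiber}
u,v\in W_f\ \text{ and }\ \pi(u)=\pi(v)\quad\Longrightarrow\quad v\in uV_f.
\end{equation}
For $f,g\in\oo$ choose $c(f,g)\in\oo$ with $O_{c(f,g)}\subseteq\pi(W_f\cap W_g)$. Take $(T_q)$ from Proposition~\ref{transfer}, and define
\[
B_q=\pi^{-1}(O_q)\cap\bigcap_{f\in T_q}W_fV_fV_f.
\]
These sets decrease as $q$ increases.

First we show that $B_q$ is a neighborhood of $e$. Take $b$ and $r$ for $q$ as in Proposition~\ref{transfer}. Let $x\in W_b\cap\pi^{-1}(O_r)$ and $f\in T_q$. Choose $g\ge b$ with $c(f,g)\le r$ and $c(b,g)\le r$. Then $\pi(x)$ lies in both $O_{c(f,g)}$ and $O_{c(b,g)}$. So there are $u\in W_f\cap W_g$ and $v\in W_b\cap W_g$ with $\pi(u)=\pi(v)=\pi(x)$. By \eqref{fiber}, $v\in uV_g$ and $x\in vV_b$. As $f\le b\le g$, we get
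\[
x\in W_fV_gV_b\subseteq W_fV_fV_f.
\]
Hence $B_q$ contains the neighborhood $W_b\cap\pi^{-1}(O_r\cap O_q)$ of $e$.

Next we show that the $B_q$ form a base. Given a neighborhood $U$ of $e$, choose an open neighborhood $W$ of $e$ with $W^4\subseteq U$. Since $\bigcup_qT_q$ is cofinal, it contains some $f$ with $V_f\subseteq W$. Choose $q$ so large that $f\in T_q$ and $O_q\subseteq\pi(W\cap W_f)$. Let $x\in B_q$. Then $x\in wV_fV_f$ for some $w\in W_f$, and $\pi(w)=\pi(x)\in O_q$. So there is $u\in W\cap W_f$ with $\pi(u)=\pi(w)$, and $w\in uV_f$ by \eqref{fiber}. Therefore $x\in WV_fV_fV_f\subseteq U$. Thus $B_q\subseteq U$.
\end{proof}

We can now answer the question from \cite{GKL15}.

\begin{thm}\label{main}
The following statements are equiconsistent over ZFC:
\begin{itemize}
\item[i)] there is a weakly compact cardinal;
\item[ii)] having an $\oo$-base is a three-space property of topological groups;
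\item[iii)] a locally convex space $E$ has an $\oo$-base whenever it has a closed linear subspace $F$ such that $F$ has an $\oo$-base and $E/F$ is normable.
\end{itemize}
Both ii) and iii) fail if $\bb=\omega_1$, in particular under CH. So they are independent of ZFC, provided that a weakly compact cardinal is consistent.
\end{thm}

\begin{proof}
If $\kappa$ is weakly compact, then $\PP_\kappa$ forces ii) by Theorems~\ref{forcing} and~\ref{positive}. Clearly ii) implies iii). By Corollary~\ref{lower}, iii) implies that $\bb$ is weakly compact in $L$. Then $L$ satisfies i), and $\bb>\omega_1$.
\end{proof}

Together with Example~\ref{zfc}, this settles the problem for the posets $\K(M)$ with $M$ coanalytic, in particular with $M$ Borel.

\begin{cor}
Let $M$ be a coanalytic subspace of a Polish space.
\begin{itemize}
\item[i)] If $M$ is locally compact, then having a $\K(M)$-base is a three-space property.
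\item[ii)] If $M$ is Polish and not locally compact, then having a $\K(M)$-base is a three-space property if and only if statement ii) of Theorem~\ref{main} holds.
\item[iii)] If $M$ is not Polish, then having a $\K(M)$-base is not a three-space property.
\end{itemize}
\end{cor}

\begin{proof}
In case i) the property is discreteness or metrizability. In case ii) we have $\K(M)=_T\oo$. In case iii), Hurewicz's theorem \cite[21.18]{Kec95} gives a closed copy of $\Q$ in $M$. Intersecting with this copy shows that $\K(M)\ge_T\K(\Q)$. So in Example~\ref{zfc} both $F$ and $E/F$ have $\K(M)$-bases, while $E$ does not.
\end{proof}

In our positive model the continuum is weakly inaccessible and $\bb=\dd$. The methods above do not answer the following question.

\begin{qu}
Does the Proper Forcing Axiom imply that having an $\oo$-base is a three-space property? Is the latter statement consistent with $\bb<\dd$?
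\end{qu}

\begin{thebibliography}{99}

\bibitem{AT08} A. Arhangel'skii and M. Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, 2008.

\bibitem{Banakh2019} T. Banakh, \emph{Topological spaces with an $\omega^\omega$-base}, Dissertationes Math. 538 (2019), 1--141.

\bibitem{BBMT} N. Bannister, J. Bergfalk, J. T. Moore and S. Todor\v{c}evi\'c, \emph{A descriptive approach to higher derived limits}, arXiv:2203.00165.

\bibitem{BLH21} J. Bergfalk and C. Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits}, Forum Math. Pi 9 (2021), e4.

\bibitem{CO87} B. Cascales and J. Orihuela, \emph{On compactness in locally convex spaces}, Math. Z. 195 (1987), 365--381.

\bibitem{Cum10} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{DSV89} A. Dow, P. Simon and J. E. Vaughan, \emph{Strong homology and the proper forcing axiom}, Proc. Amer. Math. Soc. 106 (1989), 821--828.

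\bibitem{Feng} Z. Feng, \emph{$P$-bases and topological groups}, arXiv:2010.08004.

\bibitem{FKLS06} J. C. Ferrando, J. K\k{a}kol, M. L\'opez Pellicer and S. A. Saxon, \emph{Tightness and distinguished Fr\'echet spaces}, J. Math. Anal. Appl. 324 (2006), 862--881.

\bibitem{GKL15} S. Gabriyelyan, J. K\k{a}kol and A. Leiderman, \emph{On topological groups with a small base and metrizability}, Fund. Math. 229 (2015), 129--158.

\bibitem{GM16} P. Gartside and A. Mamatelashvili, \emph{The Tukey order on compact subsets of separable metric spaces}, J. Symb. Log. 81 (2016), 181--200.

\bibitem{GP26} X. Gong and D. Peng, \emph{Cofinal types of topological groups}, arXiv:2605.25445.

\bibitem{JS88} J. I. Ihoda (H. Judah) and S. Shelah, \emph{Souslin forcing}, J. Symb. Log. 53 (1988), 1188--1207.

\bibitem{KP79} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

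\bibitem{Kec95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KMT25} B. Kuzeljevi\'c, S. Milo\v{s}evi\'c and S. Todor\v{c}evi\'c, \emph{Topological groups from matrices of sets}, arXiv:2506.17716.

\bibitem{LPT17} A. G. Leiderman, V. G. Pestov and A. H. Tomita, \emph{On topological groups admitting a base at the identity indexed by $\omega^\omega$}, Fund. Math. 238 (2017), 79--100.

\bibitem{MP88} S. Marde\v{s}i\'c and A. V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. 307 (1988), 725--744.

\bibitem{RD81} W. Roelcke and S. Dierolf, \emph{On the three-space-problem for topological vector spaces}, Collect. Math. 32 (1981), 13--36.

\bibitem{Tod87} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\end{thebibliography}

\end{document}
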